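\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{\textsf{Generic complexity of the Word and Conjugacy Problems in
acylindrically hyperbolic groups, amalgams and HNN-extensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\BH}{\mathcal B}
\newcommand{\Prob}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every finitely generated acylindrically hyperbolic group
the Word and Conjugacy Problems are decidable in cubic time on a strongly
generic set of inputs. For the Word Problem the generic time is linear. No
algorithmic assumption is made: the group need not be recursively presented,
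and all its nontrivial quotients may have undecidable Word Problem. The same
holds for non-ascending HNN-extensions and for amalgams outside one doubly
transitive case. We deduce that every finitely presented group without
Serre's property FA has generically decidable Word Problem.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the behaviour of the Word and Conjugacy Problems on
typical inputs in amalgamated free products, HNN-extensions and
acylindrically hyperbolic groups. Both problems can be undecidable in these
groups. For amalgams and HNN-extensions, Borovik, Myasnikov and Remeslennikov
\cite{BMR1,BMR2} argued that they are nevertheless easy outside a small set
of inputs, which they called a \emph{black hole}. They obtained such
stratifications under algorithmic hypotheses on the factors, and for Miller's
groups.

The other general results in this direction also start from something
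decidable. Kapovich, Myasnikov, Schupp and Shpilrain \cite{KMSS} solve the
Word Problem generically when a subgroup of finite index has an infinite
quotient with decidable Word Problem. They solve the Conjugacy Problem
generically, though not strongly generically, when the group maps onto
$\mathbb Z$. Diekert, Myasnikov and Wei\ss\ \cite{DMW} show that hyperbolic
elements are strongly generic in non-degenerate amalgams and HNN-extensions.
They deduce strongly generic conjugacy algorithms for graphs of free abelian
groups, and for groups with infinitely many ends and decidable Word Problem.
It is also known that random elements are loxodromic in very general actions
on hyperbolic spaces \cite{MT,GTT}. That does not give an algorithm, because
one may be unable to recognize the loxodromic elements.

A free product shows what these results leave out. Miller \cite{Miller}
constructed a nontrivial finitely presented group $P$ all of whose nontrivial
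quotients have undecidable Word Problem. The group $P*P$ inherits this
property, so it has no proper subgroups of finite index either. It has no
quotient in which to test a word, and its normal forms cannot be computed.

We show that no algorithmic hypothesis is needed. Let $G$ be a finitely
generated group that maps onto a group of one of the following kinds:
\begin{itemize}
\item an acylindrically hyperbolic group;
\item an HNN-extension $\langle H,t\mid t^{-1}At=B\rangle$ with
$A\ne H\ne B$;
\item an amalgam $A*_CB$ with $C\neq B$ and $|C\backslash A/C|\geqslant3$.
\end{itemize}
Then, for every finite generating set of $G$:
\begin{itemize}
\item all words equal to $1$ in $G$ lie in a strongly negligible context-free
language;
\item the Word Problem is decidable in cubic time on a strongly generic set,
by an algorithm whose average and generic running times are linear
(Theorem~\ref{th:wp});
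\item the Conjugacy Problem is decidable in cubic time on a strongly generic
set of pairs (Theorem~\ref{th:cp}).
\end{itemize}
To our knowledge, even generic decidability of the Word Problem was not known
for arbitrary free products.

These algorithms certify negative answers. If $G$ is itself acylindrically
hyperbolic, we also treat positive instances. For $v$ in a strongly generic
set recognizable in cubic time, and for \emph{every} $u$ of length at most a
fixed multiple of $|v|$, the Conjugacy Search Problem for $(u,v)$ reduces to
quadratically many instances of the Word Problem (Theorem~\ref{th:search}).
This gives polynomial time, for example, in $\mathrm{Out}(F_r)$ and
$\mathrm{Aut}(F_r)$.

For finitely presented groups the condition on double cosets can be dropped,
at the cost of the time bound and the exponential rate. Every finitely
presented group that splits nontrivially has generically decidable Word
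Problem. Its Conjugacy Problem is generically decidable too, unless the
splitting is an amalgam with both indices equal to $2$
(Theorem~\ref{th:split}). Gilman, Myasnikov and Osin
\cite[Problem~7.3]{GMO} asked for a finitely presented group whose Word
Problem is undecidable on every generic set. Any such group must therefore
have property FA and no acylindrically hyperbolic quotient.

The method is as follows. The group acts on a quasi-tree, so every loop can
be triangulated by short diagonals, as in the work of Muller and Schupp
\cite{MS}. We cannot compute the group elements represented by the diagonals,
and we replace each of them by a wildcard. A trivial word can then be
contracted by rules taken from a \emph{finite} table. A typical rule forces
many independent quasimorphisms to take nearly prescribed values on a long
subword. By an argument of Littlewood--Offord type, this is so unlikely that
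it outweighs the number of ways to contract a word.

As usual in the subject, the group is fixed, and an algorithm may use a
finite amount of information about it. We prove that the required table
exists. We do not compute it from a presentation, and the constants we obtain
are large.

\section{Groups acting on quasi-trees}

\subsection{Preliminaries}

Let $S$ be a finite set with $|S|\geqslant2$, let $\Sigma=S\cup S^{-1}$, and
fix an epimorphism $F(S)\to G$. We use the same symbol for a word and for its
image in $G$. A \emph{random word of length $n$} is a uniformly chosen
reduced word of length $n$. A set of words is \emph{generic} if it contains a
random word of length $n$ with probability tending to $1$. It is
\emph{strongly generic} if this probability is $1-O(e^{-cn})$ for some $c>0$.
The complements of such sets are \emph{negligible} and \emph{strongly
negligible}.

A partial algorithm may fail to answer, but any answer it gives must be
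correct. Time is measured on a random access machine. For pairs $(u,v)$ we
estimate the probability of failure for a random $v$ of length $n$, uniformly
over all $u$ with $|u|\leqslant n$. Such an estimate implies the
corresponding one when pairs are stratified by $|u|+|v|$ or by
$\max(|u|,|v|)$.

There are $|\Sigma|(|\Sigma|-1)^{n-1}$ reduced words of length
$n\geqslant1$, and $|\Sigma|/(|\Sigma|-1)\leqslant4/3$. This gives the
following comparison.

\begin{lemma}\label{le:cut}
Cut a random word into $r$ pieces at prescribed places. The probability of
any event is at most $(4/3)^{r-1}$ times its probability when the pieces are
independent random words.
\end{lemma}

We give $\mathbb R^k$ the maximum norm. A map $\varphi:G\to\mathbb R^k$ is a
\emph{quasimorphism} if its \emph{defect}
$\sup|\varphi(gh)-\varphi(g)-\varphi(h)|$ is finite. It is \emph{homogeneous}
if $\varphi(g^n)=n\varphi(g)$ for all $n\in\mathbb Z$. Every quasimorphism is
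at bounded distance from a unique homogeneous one, and homogeneous
quasimorphisms are constant on conjugacy classes.

An isometric action is \emph{acylindrical} if for every $\varepsilon$ there
are $R$ and $N$ such that, for any two points at distance at least $R$, at
most $N$ group elements move both points by at most $\varepsilon$. A group is
\emph{acylindrically hyperbolic} if it is not virtually cyclic and acts
acylindrically, with unbounded orbits, on a hyperbolic space \cite{Osin}.

\subsection{Rich generating sets}

Let $Y$ be a symmetric generating set of $G$ that contains $1$. It will
usually be infinite. We call $Y$ \emph{rich} if
\begin{itemize}
\item the Cayley graph $\Gamma(G,Y)$ is quasi-isometric to a tree, and
\item the homogeneous quasimorphisms $G\to\mathbb R$ that are bounded on $Y$
form an infinite-dimensional space.
\end{itemize}
A group is \emph{rich} if it has a rich generating set. Adding finitely many
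elements to $Y$ changes its word metric in a bi-Lipschitz way, so we always
assume $\Sigma\subseteq Y$. The full preimage of a rich generating set under
an epimorphism is rich.

\begin{proposition}\label{pr:rich}
The following groups, and all groups mapping onto them, are rich:
\begin{itemize}
\item[{\rm(a)}] acylindrically hyperbolic groups;
\item[{\rm(b)}] HNN-extensions $\langle H,t\mid t^{-1}At=B\rangle$ with
$A\ne H\ne B$;
\item[{\rm(c)}] amalgams $A*_CB$ with $C\ne B$ and
$|C\backslash A/C|\geqslant3$.
\end{itemize}
An acylindrically hyperbolic group $G$ has a rich generating set $Y$ for which
the action on $\Gamma(G,Y)$ is acylindrical.
\end{proposition}

\begin{proof}
(a) Balasubramanya \cite{Bal} proved that $G$ has a generating set $Y$ such
that $\Gamma(G,Y)$ is a quasi-tree and the action on it is acylindrical and
non-elementary. Such an action satisfies the condition WPD of Bestvina and
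Fujiwara. For a WPD action on a hyperbolic graph with base vertex $o$, they
construct infinitely many quasimorphisms that are linearly independent modulo
bounded functions \cite[Theorem~1 and Section~3]{BF}. These have the form
$c_w(o,go)-c_{w^{-1}}(o,go)$, and their definition \cite[Section~2]{BF} gives
$0\leqslant c_w(x,y)\leqslant d(x,y)$. Hence they, and their homogenizations,
are bounded on $Y$.

(b), (c) These cases are essentially due to Fujiwara \cite{Fuj}; we give a
short proof. Take $Y=H\cup\{t^{\pm1}\}$ or $Y=A\cup B$, respectively. Then
$\Gamma(G,Y)$ is quasi-isometric to the Bass--Serre tree $T$. Fix a vertex
$o$ of $T$. Given a $G$-invariant set of oriented segments of one fixed
length, count its members along $[o,go]$ and subtract the number along
$[go,o]$. The result is a quasimorphism, because in a tripod only the
segments through the centre fail to cancel. It is bounded on $Y$.

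We let oriented geodesics of $T$ read words, in a $G$-invariant way. In case
(b), an edge reads $0$ or $1$ according as it corresponds to $t$ or $t^{-1}$.
In case (c), passing through a vertex $gA$ from the edge $gaC$ to the edge
$ga'C$ reads the double coset $Ca^{-1}a'C$. We name two of the nontrivial
double cosets $0$ and $1$. In both cases, reversing a geodesic reverses its
word and applies an involution $\iota$ to the labels. By the normal form
theorems and our hypotheses, every nonempty binary word is read periodically
along the axis of some element.

For $j\geqslant2$ put $\omega_j=0^j10^{2j}10^{3j}1$. Let $g_j$ be an element
whose axis reads $\omega_j$ periodically, and let $\varphi_j$ be the
homogenized quasimorphism that counts segments reading $\omega_j$. On the
axis of $g_i$, consecutive runs of zeros have lengths $(i,2i)$, $(2i,3i)$ or
$(3i,i)$. So $\omega_j$ occurs there exactly when $i=j$. Suppose that
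$\omega_j$ occurred there backwards. Since $11$ does not occur, $\iota$ would
fix $0$, and hence also $1$. We would then have consecutive runs of lengths
$(3j,2j)$, which is impossible. Thus $\varphi_j(g_i)\neq0$ exactly when
$i=j$, and the $\varphi_j$ are linearly independent.
\end{proof}

\subsection{Two properties of quasi-trees}

Fix a rich generating set $Y$ of $G$. Write $|g|_Y$ for word length with
respect to $Y$, and put $d(x,y)=|x^{-1}y|_Y$. A \emph{path} is a sequence of
elements of $G$ in which consecutive terms are at distance at most $1$.

The first property is the bottleneck property (see \cite{Man}). There is an
integer $\Delta\geqslant1$ such that
\begin{equation}\label{eq:bottle}
\begin{array}{c}
\text{every path joining the ends of a geodesic}\\
\text{passes within $\Delta$ of each vertex of that geodesic.}
\end{array}
\end{equation}
Indeed, under a quasi-isometry to a tree the geodesic stays close to the
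segment between its ends, and the path comes close to every point of that
segment.

The second property is the existence of triangulations in the sense of
\cite{MS}.

\begin{lemma}\label{le:tri}
There is $D\geqslant1$ with the following property. For every closed path
$x_0,\dots,x_n=x_0$ there is a family $\mathcal T$ of intervals $[i,j]$, with
integers $0\leqslant i<j\leqslant n$, such that:
\begin{itemize}
\item[{\rm(i)}] $\mathcal T$ contains $[0,n]$ and every $[i-1,i]$, and any
two members are nested or have disjoint interiors;
\item[{\rm(ii)}] every member of length at least $2$ is the union of two
members $[i,j]$ and $[j,k]$;
\item[{\rm(iii)}] $d(x_i,x_j)\leqslant D$ for all $[i,j]\in\mathcal T$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a quasi-isometry to a tree $T$ that takes adjacent vertices to points at
distance at most $\lambda$. Let $t_i$ be the image of $x_i$. Delete the
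indices $1,\dots,n-1$ one at a time, always choosing a remaining index $j$
for which $t_j$ is farthest from $t_0=t_n$. We claim that consecutive
remaining points always stay within $\lambda$ of each other. If $i$ and $k$
are the remaining neighbours of $j$, the four-point inequality gives
\begin{align*}
d_T(t_i,t_k)+d_T(t_j,t_0)&\leqslant
\max\{d_T(t_i,t_j)+d_T(t_k,t_0),\ d_T(t_k,t_j)+d_T(t_i,t_0)\}\\
&\leqslant\lambda+d_T(t_j,t_0),
\end{align*}
which proves the claim. Let $\mathcal T$ consist of all intervals that join
consecutive remaining indices at some stage. The constant $D$ depends only on
$\lambda$ and the quasi-isometry.
\end{proof}

\section{The Word Problem}

\subsection{Contractions and the black hole}

Add a wildcard $*$ to the alphabet and put $\Sigma_*=\Sigma\cup\{*\}$. Words
over $\Sigma_*$ are not assumed to be reduced. Call such a word $W$
\emph{admissible} if its stars can be replaced, independently of one another,
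by elements of $Y$-length at most $D$ so that the resulting product has
$Y$-length at most $D$.

Let $K\geqslant2$ be an integer, to be fixed in Theorem~\ref{th:size}.
Consider the rules
\begin{equation}\label{eq:rules}
W\longrightarrow *,\qquad W\text{ admissible},\quad K\leqslant|W|<2K .
\end{equation}
Applying a rule to a subword is called a \emph{contraction}. Admissibility
need not be decidable in general, but \emph{the list \eqref{eq:rules} is
finite}. It can therefore be built into an algorithm.

The \emph{black hole} $\BH$ is the set of words over $\Sigma_*$ that can be
taken to a word of length less than $2K$ by a sequence of contractions. We
borrow the name from \cite{BMR1,BMR2}. Reading the rules backwards shows that
$\BH$ is a context-free language.

\begin{lemma}\label{le:sound}
Suppose that the stars of $W$ can be replaced by elements of $Y$ so that the
product is $1$. Then $W\in\BH$. In particular, $\BH$ contains every word over
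$\Sigma$ that is trivial in $G$.
\end{lemma}

\begin{proof}
We may assume $n=|W|\geqslant2K$. After the replacement, $W$ traces a closed
path $x_0,\dots,x_n$. Take $\mathcal T$ from Lemma~\ref{le:tri}. We maintain a
subdivision of $[0,n]$ into members of $\mathcal T$, one for each symbol of
the current word. We start with the unit intervals.

Suppose that the current word has length at least $2K$. Choose a minimal
$I\in\mathcal T$ that is a union of at least $K$ current intervals. By (i),
the two parts of $I$ given by (ii) are unions of current intervals. By
minimality, each part contains fewer than $K$ of them. Hence the subword
corresponding to $I$ has length at least $K$ and less than $2K$. It is
admissible by (iii): replace a star occupying $[i,j]$ by $x_i^{-1}x_j$.
Contract this subword, make $I$ a current interval, and repeat.
\end{proof}

The main estimate of the paper says that the black hole is small. We need it
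for a random word placed in an arbitrary context.

\begin{theorem}\label{th:size}
There are $K$ and $c>0$ with the following property. Let $U_1,U_2$ be words
over $\Sigma_*$ that together have length at most $4n$ and contain at most
$n/K$ stars. Then, for a random word $v$ of length $n$,
\[
\Prob(U_1vU_2\in\BH)=O(e^{-cn}),
\]
uniformly in $U_1$ and $U_2$.
\end{theorem}

The proof occupies Sections~\ref{ss:lo} and~\ref{ss:size}. Until then we fix
such a $K$.

\subsection{Algorithm I for recognizing the black hole}

We use bottom-up parsing. Let $w=w_1\cdots w_n$ be a nonempty word over
$\Sigma_*$. An \emph{item} is a triple $(P,i,j)$ with $1\leqslant|P|<2K$ such
that $w_{i+1}\cdots w_j$ can be taken to $P$ by zero or more contractions.

\medskip
\noindent{\sc Algorithm I: Recognizing the Black Hole.}

\smallskip
\noindent{\sc Input:} a word $w_1\cdots w_n$ over $\Sigma_*$.
\begin{itemize}
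\item[{\sc Step 1}] For $k=1,\dots,n$, start a list with $(w_k,k-1,k)$.
Process each entry $(Q,j,k)$ of this list once, as follows, never adding an
entry twice.
\begin{itemize}
\item If $Q\to*$ is a rule, add $(*,j,k)$.
\item For each $(P,i,j)$ in the $j$th list with $|PQ|<2K$, add $(PQ,i,k)$.
\end{itemize}
\item[{\sc Step 2}] Report that $w\in\BH$ if and only if the last list
contains an entry $(P,0,n)$.
\end{itemize}

Every entry is an item. Conversely, a word that contracts to $P$ splits into
pieces that contract to the individual symbols of $P$. Each piece either is
that symbol or contracts to the left side of a rule. Induction on the number
of contractions shows that all items are found.

\begin{theorem}\label{th:wp}
Let $G$ be a finitely generated rich group, with any finite generating set.
\begin{itemize}
\item[{\rm(i)}] The words trivial in $G$ lie in a strongly negligible
context-free language, namely $\BH\cap\Sigma^*$.
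\item[{\rm(ii)}] Algorithm I always runs in time $O(n^3)$. On a random word
of length $n$ its expected time is $O(n)$, and for some constant $c_0$ its
time is at most $c_0n$ with probability tending to $1$.
\end{itemize}
Thus the Word Problem in $G$ is decidable in cubic time on a strongly generic
set, and in linear time on a generic set.
\end{theorem}

\begin{proof}
Part (i) follows from Lemma~\ref{le:sound} and Theorem~\ref{th:size}.

Let $\rho_j^-$ and $\rho_j^+$ be the greatest lengths of subwords in $\BH$
that end and start, respectively, at position $j$. There are $O(\rho_j^-)$
items ending at $j$ and $O(\rho_j^+)$ items starting at $j$. Repetitions are
detected in constant time by an array, indexed by $(P,i)$, that stores the
last $k$ for which $(P,i,k)$ was added. The running time is therefore
\begin{equation}\label{eq:time}
O\Bigl(\sum_{j=0}^n\bigl(1+(\rho_j^-)^2+(\rho_j^+)^2\bigr)\Bigr),
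\end{equation}
which is $O(n^3)$.

A random word is a segment of the two-sided stationary non-backtracking
Markov chain on $\Sigma$. This chain is irreducible, hence ergodic. Computing
$\rho_j^\pm$ in the two-sided infinite word can only increase them, and makes
the summands of \eqref{eq:time} a stationary ergodic sequence. By
Theorem~\ref{th:size},
\[
\Prob(\rho_j^\pm\geqslant l)\leqslant\sum_{m\geqslant l}O(e^{-cm}),
\]
so the summands have finite mean. This bounds the expected time. The ergodic
theorem gives the last assertion of (ii).
\end{proof}

\begin{corollary}
If the Word Problem of a finitely generated rich group is decidable in time
$e^{o(n)}$, then it is decidable on all inputs in linear average time.
\end{corollary}

\begin{proof}
Run Algorithm I, and call the total algorithm only on words in $\BH$.
\end{proof}

For free products of groups with polynomial Word Problem, linear average time
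was obtained by Olshanskii and Shpilrain \cite{OS}.

\section{The Conjugacy Problem}

\subsection{A conjugacy criterion}

The next lemma is a coarse form of the classical conjugacy criterion for
amalgams and HNN-extensions.

Suppose that $v=xux^{-1}$ in $G$, where $u$ and $v$ are words. Let $v_j$ and
$u_i$ range over the prefixes of $v$ and $u$, and put
\[
\mathcal P=\{v^mv_j\mid m\in\mathbb Z\},\qquad
\mathcal Q=\{v^mxu_i\mid m\in\mathbb Z\}.
\]
These are the vertex sets of paths invariant under left multiplication by
$v$. If $p\in\mathcal P$, then $p^{-1}vp$ is represented by a cyclic
permutation of $v$. If $q\in\mathcal Q$, then $q^{-1}vq$ is represented by a
cyclic permutation of $u$.

\begin{lemma}\label{le:crit}
Suppose that $u$ and $v$ are conjugate in $G$, and that $|v'|_Y>4\Delta+2$
for all cyclic permutations $v'$ of $v$. Then
$d(\mathcal P,\mathcal Q)\leqslant2\Delta+1$. Consequently $y^{-1}v'y=u'$ for
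some cyclic permutations $u',v'$ and some $y$ with $|y|_Y\leqslant2\Delta+1$.
\end{lemma}

\begin{proof}
Let $\gamma=[p,q]$ be a shortest geodesic from $\mathcal P$ to $\mathcal Q$,
and suppose that its length is at least $2\Delta+2$. Let $z\in\gamma$ be at
distance $\Delta+1$ from $p$. Then $d(z,\mathcal P)=\Delta+1$ and
$d(z,\mathcal Q)\geqslant\Delta+1$.

Go from $p$ to $vp$ along $\mathcal P$, then along $v\gamma$, and then from
$vq$ to $q$ along $\mathcal Q$. By \eqref{eq:bottle}, this path has a vertex
$z'$ within $\Delta$ of $z$, and $z'$ must lie on $v\gamma$. Since $v\gamma$
is also a shortest geodesic from $\mathcal P$ to $\mathcal Q$, we have
$d(z',vp)=d(z',\mathcal P)\leqslant2\Delta+1$. Hence
\[
|p^{-1}vp|_Y=d(p,vp)\leqslant(\Delta+1)+\Delta+(2\Delta+1)=4\Delta+2,
\]
a contradiction. For the last assertion take $y=p^{-1}q$.
\end{proof}

\subsection{Algorithm II for certifying non-conjugacy}

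Let $n=|v|$ and $h=\lfloor n/(16K)\rfloor$. When $h\geqslant1$, a \emph{grid
permutation} of a word $w$ is a cyclic permutation $w_2w_1$, where $w=w_1w_2$
and $h$ divides $|w_1|$. A word of length at most $n$ has $O(1)$ grid
permutations. Every cyclic permutation is obtained from a grid permutation by
conjugating by a word of length less than $h$.

Call $v$ \emph{certified} if $h\geqslant4\Delta+2$ and
$\bar v\,*^{4h}\notin\BH$ for every grid permutation $\bar v$ of $v$. This
can be checked in cubic time. If $v$ is certified, then
Lemma~\ref{le:sound} gives $|\bar v|_Y>4h$, and so
\begin{equation}\label{eq:long}
|v'|_Y>2h>4\Delta+2\quad\text{for every cyclic permutation $v'$ of $v$.}
\end{equation}

\medskip
\noindent{\sc Algorithm II: Certifying Non-conjugacy.}

\smallskip
\noindent{\sc Input:} words $u,v$ with $|u|\leqslant|v|=n$.
\begin{itemize}
\item[{\sc Step 1}] If $v$ is not certified, stop without an answer.
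\item[{\sc Step 2}] For all grid permutations $\bar u$ of $u$ and $\bar v$ of
$v$, apply Algorithm I to the word $\bar u^{-1}*^{4h}\bar v\,*^{4h}$. If none
of these words lies in $\BH$, answer ``not conjugate''. Otherwise stop
without an answer.
\end{itemize}

\begin{theorem}\label{th:cp}
Let $G$ be a finitely generated rich group, with any finite generating set.
The certified words form a strongly generic set. Algorithm II runs in time
$O(n^3)$ and never gives a wrong answer. For some $c>0$ and every $u$ with
$|u|\leqslant n$, it answers on $(u,v)$ for a random $v$ of length $n$ with
probability $1-O(e^{-cn})$, uniformly in $u$.

Thus the Conjugacy Problem in $G$ is decidable in cubic time on a strongly
generic set of pairs.
\end{theorem}

\begin{proof}
The algorithm makes $O(1)$ calls to Algorithm I, on words of length $O(n)$.

Suppose that $v$ is certified and conjugate to $u$. By \eqref{eq:long} and
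Lemma~\ref{le:crit}, there are grid permutations with
$z^{-1}\bar vz=\bar u$ for some $z$ with
$|z|_Y\leqslant2h+2\Delta+1\leqslant4h$. Since $1\in Y$,
Lemma~\ref{le:sound} puts $\bar u^{-1}*^{4h}\bar v\,*^{4h}$ in $\BH$. So a
wrong answer is never given.

It remains to bound the probability that one of the tested words lies in
$\BH$. Such a word contains $\bar v=v_2v_1$, where $v=v_1v_2$. By
Lemma~\ref{le:cut} we may treat $v_1$ and $v_2$ as independent. The longer of
them has length $m\geqslant n/2$; condition on the other. The whole word has
length at most $2n+8h\leqslant5m$ and contains at most $8h\leqslant m/K$
stars. By Theorem~\ref{th:size} it lies in $\BH$ with probability
$O(e^{-cn/2})$. Summing over the $O(1)$ tests proves both probability
statements.
\end{proof}

\subsection{Algorithm III for the Conjugacy Search Problem}

In this subsection $G$ is acylindrically hyperbolic, and $Y$ is chosen so
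that the action on $\Gamma(G,Y)$ is acylindrical. Bounding conjugators by
means of acylindricity is a known idea; see \cite{BD,AB}. Here the
certificate \eqref{eq:long} tells the algorithm when such a bound applies.

\begin{lemma}\label{le:finite}
For every $M\geqslant1$ there is a finite set $\Phi_M\subset G$ with the
following property. If $v$ is certified, $|u|\leqslant M|v|$, and $u$ is
conjugate to $v$, then $f^{-1}v'f=u'$ for some $f\in\Phi_M$ and some cyclic
permutations $u',v'$.
\end{lemma}

\begin{proof}
Put $\Delta_1=4\Delta+1$. By acylindricity there is an integer $R_0$ such
that, whenever $|a|_Y\geqslant R_0$, only finitely many $g$ satisfy both
$|g|_Y\leqslant2\Delta_1$ and $|a^{-1}ga|_Y\leqslant2\Delta_1$. Put
$R=R_0+2\Delta+1$, $n=|v|$ and $m=\lfloor2h/R\rfloor$. Finitely many pairs
$(u,v)$ can be handled by enlarging $\Phi_M$. So we may assume that $n$ is
large, and hence that $m\geqslant c_1n$ for a constant $c_1>0$.

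By Lemma~\ref{le:crit} there are $p\in\mathcal P$ and $q\in\mathcal Q$ with
$d(p,q)\leqslant2\Delta+1$. Let $\alpha$ be the path of length $n$ from $p$ to
$vp$ along $\mathcal P$. Let $\beta$ be the path of length $|u|$ from $q$ to
$vq$ along $\mathcal Q$. By \eqref{eq:long}, a geodesic $[p,vp]$ contains
vertices $z_0,\dots,z_m$ with $d(p,z_i)=iR$.

Any path from $p$ to $vp$ passes within $\Delta$ of $z_0,\dots,z_m$ \emph{in
this order}. Indeed, suppose it has reached a vertex within $\Delta$ of
$z_i$. Join $z_i$ to that vertex by a geodesic and continue along the path to
$vp$. By \eqref{eq:bottle}, the resulting path comes within $\Delta$ of
$z_{i+1}$. This cannot happen on the added geodesic, because $R>2\Delta$.

Apply this to $\alpha$, and to $\beta$ extended by $[p,q]$ and $[vq,vp]$. In
the second case, replace any vertex found on an extension by the adjacent end
of $\beta$. We obtain times $s_0\leqslant\dots\leqslant s_m$ and
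$t_0\leqslant\dots\leqslant t_m$ such that
\[
d(\alpha(s_i),z_i)\leqslant\Delta,\qquad
d(\beta(t_i),z_i)\leqslant3\Delta+1 .
\]
The paths $\alpha$ and $\beta$ have total length at most $(M+1)n$. So for
some $i$ both $s_{i+1}-s_i$ and $t_{i+1}-t_i$ are at most $(M+1)/c_1$. Put
\[
a=\alpha(s_i)^{-1}\alpha(s_{i+1}),\qquad
b=\beta(t_i)^{-1}\beta(t_{i+1}),\qquad
f=\alpha(s_i)^{-1}\beta(t_i).
\]
The elements $a$ and $b$ are represented by words over $\Sigma$ of length at
most $(M+1)/c_1$, so they range over a finite set. Moreover
$|a|_Y\geqslant R_0$, and
\begin{equation}\label{eq:bridge}
|f|_Y\leqslant\Delta_1,\qquad |a^{-1}fb|_Y\leqslant\Delta_1 .
\end{equation}
If $f$ and $f_1$ both satisfy \eqref{eq:bridge}, then $g=ff_1^{-1}$ and
$a^{-1}ga=(a^{-1}fb)(a^{-1}f_1b)^{-1}$ have $Y$-length at most $2\Delta_1$.
Hence \eqref{eq:bridge} has finitely many solutions for each such pair
$(a,b)$. Let $\Phi_M$ contain all of them. Since $\alpha(s_i)\in\mathcal P$
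and $\beta(t_i)\in\mathcal Q$, the element $f$ conjugates a cyclic
permutation of $v$ to a cyclic permutation of $u$.
\end{proof}

Fix $M$, and fix words representing the elements of $\Phi_M$.

\medskip
\noindent{\sc Algorithm III: Conjugacy Search.}

\smallskip
\noindent{\sc Input:} words $u,v$ with $|u|\leqslant M|v|$.
\begin{itemize}
\item[{\sc Step 1}] If $v$ is not certified, stop without an answer.
\item[{\sc Step 2}] For all prefixes $u_i$ of $u$ and $v_j$ of $v$, and all
$f\in\Phi_M$, put $x=v_jfu_i^{-1}$ and ask whether $x^{-1}vx=u$ in $G$. If
this holds for some $x$, output $x$. Otherwise answer ``not conjugate''.
\end{itemize}

Lemma~\ref{le:finite} and Theorem~\ref{th:cp} give the following result.

\begin{theorem}\label{th:search}
Let $G$ be a finitely generated acylindrically hyperbolic group. There is a
strongly generic set $\mathcal R$ of words, decidable in cubic time, with the
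following property. For every fixed $M$, the Conjugacy Search Problem for all
pairs $(u,v)$ with $v\in\mathcal R$ and $|u|\leqslant M|v|$ is solved in cubic
time with $O(|v|^2)$ queries to the Word Problem of $G$, each of length
$O(|v|)$. The conjugator found has length at most $|u|+|v|+O(1)$.
\end{theorem}

\begin{example}
For $r\geqslant2$ the groups $\mathrm{Out}(F_r)$ and $\mathrm{Aut}(F_r)$ are
acylindrically hyperbolic \cite{Osin,GH}, and their Word Problems are
decidable in polynomial time \cite{Sch,HLM}. So in these groups
Algorithm III runs in polynomial time.
\end{example}

We do not know how to compute $\Phi_M$ from $M$ in general. This is why the
theorem restricts the length of $u$.

\section{Finitely presented groups that split}

Proposition~\ref{pr:rich} omits the amalgams in which both factors act doubly
transitively on the cosets of the amalgamated subgroup. For finitely
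presented groups, this transitivity itself provides an algorithm.

\begin{theorem}\label{th:split}
Let $G$ be a finitely presented group that is an HNN-extension, or an amalgam
$A*_CB$ with $A\ne C\ne B$. Then, for every finite generating set:
\begin{itemize}
\item[{\rm(i)}] the Word Problem in $G$ is generically decidable;
\item[{\rm(ii)}] the Conjugacy Problem in $G$ is generically decidable,
provided that in the amalgam case $[A:C]$ and $[B:C]$ are not both $2$.
\end{itemize}
In particular, every finitely presented group without property FA has
generically decidable Word Problem.
\end{theorem}

\begin{proof}
We first dispose of the cases known from \cite{KMSS}. If $G$ maps onto
$\mathbb Z$, as every HNN-extension does, compare the images of the inputs.
They differ with probability $1-O(n^{-1/2})$, by Lemma~\ref{le:lo} below with
$k=1$. If $[A:C]=[B:C]=2$, then $G$ maps onto the infinite dihedral group.
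A group having an infinite quotient with decidable Word Problem has
generically decidable Word Problem \cite[Theorem~A]{KMSS}, so (i) holds.

Assume now that $G$ does not map onto $\mathbb Z$ and that $G=A*_CB$ with one
index at least $3$. Then $G$ acts minimally on the Bass--Serre tree $T$, and
some free subgroup of rank $2$ acts freely on $T$.

\emph{Reduction to finitely generated $C$.} We use Dunwoody's resolution
theorem \cite{Dun}, \cite[Chapter~VI]{DD}: if a finitely presented group acts
on a tree $T$, then it acts on a tree $T'$ with finitely generated edge
stabilizers that maps equivariantly to $T$. Our group $G$ fixes no point of
$T'$. Pass to the minimal subtree of $T'$ and collapse all orbits of edges
but one. This gives a nontrivial splitting of $G$ over a finitely generated
subgroup $C'$ that fixes a point of $T$. It is an amalgam, since $G$ does not
map onto $\mathbb Z$.

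If both indices in this amalgam were $2$, then $C'$ would be normal. By
minimality it would fix all of $T$, and $G$ would act on $T$ through the
infinite dihedral group. This is impossible. Replacing the splitting, we may
therefore assume that $C$ is finitely generated.

If one factor has at least three double cosets of $C$, apply
Theorems~\ref{th:wp} and~\ref{th:cp}. Otherwise
\[
A=C\sqcup CaC,\qquad B=C\sqcup CbC
\]
for some $a$ and $b$.

\emph{Computing translation lengths.} The words representing elements of $C$
can be enumerated, and so can those representing elements of $CaC$. A word
known to represent an element of $A$ appears in exactly one of these lists.
So we can decide whether it lies in $C$. The same holds for $B$. Fix an
expression of each generator as a product of words representing elements of
$A$ or $B$. By testing and merging syllables, we can bring any input to a
cyclically reduced form. Hence its translation length $\tau$ on $T$ is
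computable. Answer ``not conjugate'' on $(u,v)$ whenever
$\tau(u)\ne\tau(v)$.

\emph{Genericity.} We apply the central limit theorem of Gekhtman, Taylor and
Tiozzo \cite[Theorem~1.1]{GTT} to the free group $F(S)$. It says that, for a
non-elementary action on a hyperbolic space and a random word $v$ of length
$n$, the variable $(\tau(v)-\ell n)/\sqrt n$ converges in distribution to a
centred normal law, for some $\ell>0$. The variance is positive if the action
is not proper. The action of $F(S)$ on $T$ is non-elementary, and it is not
proper because the preimage of $A$ is infinite. The limit law is thus
continuous, so $\sup_t\Prob(\tau(v)=t)\to0$. This proves (ii), and the case
$u=1$ proves (i).

Finally, a finitely generated group without property FA is an HNN-extension
or a nontrivial amalgam \cite{Serre}.
\end{proof}

\section{Probabilistic estimates}

\subsection{Values of quasimorphisms on random words}\label{ss:lo}

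The following lemma holds in any group generated by $S$. Its proof adapts
Erd\H os's solution of the Littlewood--Offord problem \cite{Erd}.

\begin{lemma}\label{le:lo}
Let $\varphi:G\to\mathbb R^k$ be a homogeneous quasimorphism with linearly
independent coordinates, and let $R>0$. Then, for a random word $v$ of length
$m$,
\[
\sup_{z\in\mathbb R^k}\Prob\bigl(|\varphi(v)-z|\leqslant R\bigr)=O(m^{-k/2}).
\]
\end{lemma}

\begin{proof}
The values of $\varphi$ span $\mathbb R^k$. After a linear change of
coordinates and a change of $R$, we may assume that $\varphi(g_j)=e_j$ is the
$j$th basis vector for some words $g_1,\dots,g_k$. Since $\varphi$ is
constant on conjugacy classes, we may take these words cyclically reduced.
Let $E$ be the defect of $\varphi$, and fix an integer $N>R+2kE$. As
$|\Sigma|\geqslant4$, there are letters $a_j,b_j$ for which both words
$a_jg_j^{\pm N}b_j$ are reduced.

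Mark $k$ disjoint portions of $v$, each of length $\lfloor m/k\rfloor$. Cut
the $j$th portion into \emph{slots} of length $N|g_j|+3$, ignoring any
remainder. A slot in this portion is \emph{active} if, after its first
letter, it reads $a_jg_j^{N}b_j$ or $a_jg_j^{-N}b_j$. Whatever precedes a
slot, its first letter can be chosen to cancel with neither the previous
letter nor $a_j$. So the conditional probability that the slot is active is
at least a positive constant. Let $m_j$ be the number of active slots in the
$j$th portion. By the Chernoff bound there is $c_2>0$ such that
$m_j\geqslant c_2m$ for all $j$, except with exponentially small probability.

Changing the sign in an active slot keeps the word reduced and preserves the
set of active slots. The reduced words of length $m$ thus fall into classes,
each of which is a product of cubes $\prod_j\{-,+\}^{m_j}$. By \cite{BTK},
the $j$th cube can be partitioned into
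$\binom{m_j}{\lfloor m_j/2\rfloor}\leqslant2^{m_j}/\sqrt{m_j}$ chains for the
coordinatewise order. This partitions each class into products of $k$ chains.

Let $v\ne v'$ lie in the same product of chains. They differ in $r_j$ slots
of the $j$th portion, and all these changes have the same direction
$\epsilon_j=\pm1$. Put $r=\sum r_j$. Each of $v,v'$ is a product of $r$
powers $g_j^{\pm N}$ and $r+1$ subwords common to both. Therefore
\[
\Bigl|\varphi(v')-\varphi(v)-2N\sum_j\epsilon_jr_je_j\Bigr|\leqslant4rE .
\]
Since $r\leqslant k\max r_j$, we obtain
\[
|\varphi(v')-\varphi(v)|\geqslant(2N-4kE)\max r_j>2R .
\]
So each product of chains contains at most one word with
$|\varphi(v)-z|\leqslant R$. In a class with all $m_j\geqslant c_2m$, the
proportion of such words is at most $(c_2m)^{-k/2}$.
\end{proof}

We return to a rich generating set $Y$ and the constant $D$ of
Lemma~\ref{le:tri}. The particular numbers below are chosen only to make the
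count in Section~\ref{ss:size} work.

\begin{corollary}\label{co:adm}
There is a constant $c_3$ with the following property. Let $W',W''$ be any
words over $\Sigma_*$ that together contain at most $88$ stars. Then, for a
random word $J$ of length $m\geqslant1$,
\[
\Prob(W'JW''\text{ is admissible})\leqslant c_3m^{-161}.
\]
\end{corollary}

\begin{proof}
Choose a homogeneous quasimorphism $\varphi:G\to\mathbb R^{322}$ that is
bounded on $Y$ and has linearly independent coordinates. Let $E$ be its
defect. Then $|\varphi|$ is bounded, say by $E'$, on the elements of
$Y$-length at most $D$.

The stars cut $W'$ and $W''$ into at most $90$ star-free words $x_i$. If
$W'JW''$ is admissible, then some element of $Y$-length at most $D$ is a
product of $J$, the words $x_i$, and at most $88$ elements of $Y$-length at
most $D$. Hence
\[
\Bigl|\varphi(J)+\sum_i\varphi(x_i)\Bigr|\leqslant89E'+178E .
\]
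The sum does not depend on $J$, so Lemma~\ref{le:lo} applies.
\end{proof}

Note that $c_3$ does not depend on $K$.

\subsection{The size of the black hole}\label{ss:size}

\begin{proof}[Proof of Theorem~\ref{th:size}]
Let $W=U_1vU_2$, so that $|W|\leqslant5n$. We may assume $n\geqslant8K$.

Suppose that a sequence of contractions takes $W$ to a word of length less
than $2K$. Each contraction produces a star that stands for an interval of
positions of $W$. These intervals are pairwise nested or disjoint. We call
their family the \emph{shape} of the sequence.

An interval $I$ of the shape \emph{owns} those of its positions that lie in
no smaller interval. Let $W_I$ be the word contracted at $I$. It consists of
the symbols in the positions owned by $I$, together with one star for each
maximal smaller interval inside $I$. Thus $W_I$ is determined by $W$ and the
shape. It is admissible, and $K\leqslant|W_I|<2K$. No position has two
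owners, and fewer than $2K$ positions have none.

\emph{Counting shapes.} Each contraction shortens the word by at least
$K-1\geqslant K/2$. So a shape has at most $10n/K$ intervals. Put
\[
t=\lceil10n/K\rceil,\qquad g=\lceil n/(8K)\rceil,
\]
so that $2t\leqslant160g+2$. As with a system of brackets, a shape is
determined by the multisets of its left and right endpoints. The number of
shapes is therefore at most
\begin{equation}\label{eq:shapes}
\binom{5n+t}{t}^2\leqslant\Bigl(\frac{e(5n+t)}{t}\Bigr)^{2t}
\leqslant(eK)^{160g+2}.
\end{equation}

\emph{Finding many constraints.} Fix a shape that arises for some $v$. Call
an interval $I$ \emph{good} if it owns at least $K/40$ positions of $v$ and
$W_I$ contains at most $88$ stars. This depends on the shape and on
$U_1,U_2$, but not on the letters of $v$.

The intervals failing the first condition own at most
$(10n/K)(K/40)=n/4$ positions of $v$ in total. Each star in a word $W_I$
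comes from $U_1$ or $U_2$, or from an earlier contraction, and is used only
once. So the words $W_I$ together contain at most $11n/K$ stars. Hence at
most $n/(8K)$ intervals fail the second condition, and they own at most $n/4$
positions. The good intervals therefore own at least $n/2-2K\geqslant n/4$
positions of $v$. Each owns fewer than $2K$, so there are at least $g$ good
intervals. Select $g$ of them.

The positions of $v$ owned by a good interval $I$ form at most $89$ runs of
consecutive positions, because successive runs are separated by stars of
$W_I$. For each selected $I$, choose such a run $J_I$ of length at least
$K/(40\cdot89)=K/3560$.

\emph{The probability of a shape.} The $g$ chosen runs are disjoint. Together
with the gaps between them, they cut $v$ into at most $2g+1$ pieces. By
Lemma~\ref{le:cut}, we may treat these pieces as independent at the cost of a
factor $(4/3)^{2g}\leqslant2^g$. Condition on the pieces that are not chosen
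runs. For a selected $I$, the word $W_I$ then depends only on the letters in
$J_I$, since the other chosen runs have other owners. So the $g$ events
``$W_I$ is admissible'' are independent. By Corollary~\ref{co:adm}, each has
probability at most $c_4K^{-161}$, where $c_4=3560^{161}c_3$ does not depend
on $K$. Hence the given shape arises with probability at most
$(2c_4K^{-161})^g$.

Combining this with \eqref{eq:shapes}, we obtain
\[
\Prob(W\in\BH)\leqslant(eK)^{160g+2}\,(2c_4K^{-161})^g
=(eK)^2\Bigl(\frac{2c_4e^{160}}{K}\Bigr)^g .
\]
Choose $K\geqslant\max(2,\,4c_4e^{160})$. Then the right side is at most
$(eK)^2\,2^{-n/(8K)}$.
\end{proof}

\subsection{An example and a consequence}

Some non-degeneracy hypothesis is necessary for strong genericity.

\begin{example}
Let $H$ be Kharlampovich's finitely presented solvable group with undecidable
Word Problem \cite{Kh}. The group $H\times\mathbb Z$ is an HNN-extension with
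$A=B=H$. The product of $H$ with the infinite dihedral group is an amalgam
with both indices equal to $2$. Both groups are amenable and have undecidable
Word Problem. By a theorem of Gilman, Myasnikov and Osin \cite{GMO}, the Word
Problem of a finitely presented group with these two properties is
undecidable on every strongly generic set. So Theorem~\ref{th:split} cannot
be strengthened to strong genericity for all splittings.
\end{example}

Theorem~\ref{th:wp} also has a consequence that does not mention algorithms.

\begin{corollary}
Let $r_1,r_2,\dots$ be random words whose prescribed lengths are unbounded.
With probability $1$, the group $\langle S\mid r_1,r_2,\dots\rangle$ has no
acylindrically hyperbolic quotient.
\end{corollary}

\begin{proof}
If it had one, then by Theorem~\ref{th:wp} all the $r_i$ would lie in one
negligible context-free language. For each such language this has
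probability $0$, and there are only countably many context-free languages
over $\Sigma$.
\end{proof}

\end{document}
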